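\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage[left=3cm,top=3.5cm,bottom=3cm,right=3cm]{geometry}

\newcommand{\vf}{\varphi}
\newcommand{\ML}{{\bf ML}}
\newcommand{\KPM}{{\bf KPM}}
\newcommand{\IKPM}{{\bf IKPM}}
\newcommand{\Set}{{\sf Set}}
\newcommand{\Ad}{{\sf Ad}}
\newcommand{\Sat}{{\sf Sat}}
\newcommand{\Int}{{\sf Int}}
\newcommand{\TI}{{\sf TI}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cS}{{\cal S}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\qed}{\Box}
\newcommand{\prf}{\par\medskip\noindent{\bf Proof.} }

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\title{Higher Order Universes and Mahlo's Principle: \\
The Strength of Palmgren's Type Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

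\begin{document}

\maketitle

\begin{abstract}
Palmgren's theories $\ML^n$ extend Martin-L{\"o}f type theory by universe
operators of finite order. We prove the conjecture that, in the presence of
W-types, their union has the proof-theoretic ordinal of $\KPM$,
Kripke--Platek set theory for a recursively Mahlo universe. The lower bound
holds for intensional identity, without elimination into proper types and
without elimination rules for universes. It comes from a forcing
interpretation of the intuitionistic version of $\KPM$.
\end{abstract}

\section{Introduction}

A universe in the type theory of Martin-L{\"o}f (1984) is a set of codes
closed under the ways of forming sets that have been accepted so far. Forming
universes then becomes one of these ways, and can be reflected in its turn.
Palmgren (1998) carried this process through all finite orders. An operator
of order one transforms families of sets, an operator of order two transforms
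families of operators of order one, and so on. His theory $\ML^{n+1}$
provides a universe closed under any given operators of order at most $n$.
The next universe operator and the superuniverse lie at the bottom of this
hierarchy. Operators of order two were used by Rathjen, Griffor and Palmgren
(1998), and again by Takahashi (2025), to interpret inaccessible sets of all
transfinite orders.

These constructions approach a Mahlo universe from below, much as the
hierarchies of inaccessible cardinals approach the first Mahlo cardinal. It
has been conjectured that the approach is complete in the sense of proof
theory: the theories $\ML^n$ together should have the strength of the theory
$\KPM$ analysed by Rathjen (1991). See (Palmgren 1998) and also (Dybjer and
Setzer 2003, 2006).

Other type theories are known to reach this strength. Setzer (2000)
introduced a set which is itself a Mahlo universe, and obtained a theory
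slightly stronger than $\KPM$; see also (Rathjen 2003, Setzer 2008). The
result closest to the conjecture is that of Dybjer and Setzer (2003). They
showed that the {\em external} Mahlo universe, whose rules are a special case
of those of $\ML^2$, has at least the strength of $\KPM$ when elimination
into all types is allowed. Such {\em large elimination} permits transfinite
induction for statements that quantify over all sets and operators. It is the
counterpart of the foundation scheme of $\KPM$, and it is absent from
$\ML^n$. The problem is thus whether operators of higher order can do the
same work.

We show here that they can (Theorem \ref{main}). The main step is an
interpretation of an intuitionistic version of $\KPM$, called $\IKPM$, in the
union of the $\ML^n$. Formulas are interpreted in a space of admissible sets
with additional structure. The space carries an increasing sequence of
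topologies, and a formula of logical depth $k$ denotes an open set of the
$k$th topology. Each derivation is valid on some basic open set, and universe
operators of sufficiently high order show that this set is inhabited.

Several earlier ideas enter the construction. Generating large ordinals by
iteration and diagonalization in higher types goes back to Aczel (1972) and
Howard (1972); see also Hancock (2000) and Simmons (2004). Sequences of
topologies are familiar from the semantics of reflection principles
(Beklemishev and Gabelaia 2013). Classical reflection principles were reduced
to iterated Mahlo operations by Arai (2014). Our upper bound adapts the usual
realizability models (Beeson 1985, Griffor and Rathjen 1994, Setzer 2008).
Ordinal notations enter only through the theorem of Dybjer and Setzer, which
we quote. We do not compute the ordinals of the individual theories $\ML^n$,
and we do not consider the theories without W-types.

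The paper is organized in the following way. Section 2 gives the rules of
$\ML^n$ and some closure properties of its universes. The axioms of $\IKPM$
and the main theorem are in Section 3. In Section 4 admissible sets are
obtained from universes, and in Section 5 this construction is iterated
through the finite orders. The interpretation of $\IKPM$ occupies Section 6.
The model that gives the upper bound is constructed in Section 7, which can
be read independently of Sections 4 -- 6.

\section{Operators and Universes}

We use the logical framework with a type $\Set$, dependent function types and
dependent pair types, both with $\eta$-rules. (The pair types are a
convenience and can be removed by currying.) The basic set formers are $N_k$,
$N$, $\Pi$, $\Sigma$, $+$, $W$ and the intensional identity set. The motive
of an elimination rule must be a family of {\em sets.} Propositions are sets,
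and the type-theoretic axiom of choice is used without mention. Equations
between operators or families are always judgemental.

The types of {\em operators} and of {\em families} of order $k$ are
$$O_0=\Set, \qquad F_k=(A:\Set)\times(A\to O_k), \qquad O_{k+1}=F_k\to F_k.$$
A family $b$ has an index set $|b|$ and members $b_i$. We write $\{f\}$ for
$(N_1,\lambda i.f)$, and fix the operators $o_0=N_0$ and
$o_{k+1}=\lambda b.b$. The {\em reindexing} of $b$ along $r:A\to|b|$ is
$(A,\lambda i.b_{r(i)})$. The notation $b'\subseteq b$ means that $b'$ is
given as a reindexing of $b$. For $b:F_{k+1}$ and $c:F_k$ we collect the
values of the members of $b$ at $c$ in one family,
$$b\cdot c=\bigl((\Sigma i:|b|)\,|b_i(c)|,\;
\lambda z.\,b_{\pi_1z}(c)_{\pi_2z}\bigr).$$
The dot associates to the left. Note that $b_i(c)\subseteq b\cdot c$, and
that $b'\subseteq b$ gives $b'\cdot c\subseteq b\cdot c$.

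Let $\ML^0$ be the basic theory. The theory $\ML^{n+1}$ adds to $\ML^n$, for
all parameters $P_0:F_0,\ldots,P_n:F_n$, a {\em universe}
$\cU=\cU(P_0,\ldots,P_n)$. It consists of families $\cU_k=(U_k,T_k):F_k$, for
$k\le n$, with the following constructors.
\begin{itemize}
\item[(U1)] $(U_0,T_0)$ is closed under the basic set formers.
\item[(U2)] There are $*_k:U_0$ and $\ell_k:T_0(*_k)\to U_k$ with
$(T_0(*_k),T_k\circ\ell_k)=P_k$.
\item[(U3)] For $f:U_{k+1}$, $a:U_0$ and $b:T_0(a)\to U_k$ there are
$u=u_k(f,a,b):U_0$ and $t=t_k(f,a,b):T_0(u)\to U_k$ with
$$(T_0(u),T_k\circ t)=T_{k+1}(f)\,(T_0(a),T_k\circ b).$$
\end{itemize}
There are no elimination rules for the $U_k$. The union of the theories
$\ML^n$ is denoted by $\ML^{<\omega}$.

An operator {\em lies in} $\cU$ if it is given as $T_k(f)$ with $f:U_k$. A
family {\em lies in} $\cU$ if it is given as $(T_0(a),T_k\circ b)$ with
$(a,b)$ in the set $(\Sigma a:U_0)(T_0(a)\to U_k)$. Quantification over the
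families in $\cU$ means quantification over this set of codes, so it leads
from propositions to propositions.

\begin{lemma} \label{basic}
Let $\cU$ be a universe.
\begin{itemize}
\item[(a)] The parameters lie in $\cU$. If $b$ and $c$ lie in $\cU$, so does
$b\cdot c$.
\item[(b)] A family of order $k$ in $\cU$ is a reindexing of $\cU_k$ along a
map whose domain is a member of $\cU_0$. Any reindexing of a family in $\cU$
along a map with such a domain lies in $\cU$.
\item[(c)] Any two families of order $k$ in $\cU$ are included in a common
family in $\cU$. The same holds for a collection of such families indexed by
a set in $\cU$.
\end{itemize}
\end{lemma}
\prf For (a) use (U2), (U3) and closure under $\Sigma$. Part (b) is immediate
from the definition. For (c) take the sum of the index sets, and define the
codes of the members by elimination into the set $U_k$. $\qed$

\medskip
Rule (U3) applies an operator only to families of the next lower order. The
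following lemma shows that a family of sets can be supplied as an additional
argument at any order.

\begin{lemma} \label{closure}
Suppose we are given $X:F_0$, finitely many closed operators, and finitely
many closed terms with types of the form
$$h:F_0\to F_m\to F_{m-1}\to\cdots\to F_j\to F_j \qquad (m\ge j).$$
Then there is a universe $\cU$ with $P_0=X$ such that the operators lie in
$\cU$ and each $h$ takes families in $\cU$ to families in $\cU$.
\end{lemma}
\prf An operator $f:O_k$ lies in every universe in which
$\lambda b.\{f\}:O_{k+1}$ lies: apply the latter to $P_k$ and take the member
of the result. Hence we may assume that the given operators have distinct
positive orders. Their singletons can then be taken as parameters, with
$\{o_k\}$ at the remaining positive orders. Every $U_k$ is inhabited.

It remains to reduce closure under $h$ to the presence of two operators. For
a set $A$ put ${\uparrow}A=\lambda b.(A,\lambda i.o_m):O_{m+1}$. For $Q:F_0$
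and $e:F_{m+1}$ put
$${\uparrow}Q=(|Q|,\lambda i.{\uparrow}Q_i), \qquad
{\downarrow}e=(|e|,\lambda i.\,|e_i(\{o_m\})|).$$
Then ${\downarrow}{\uparrow}Q=Q$. The two operators, both of order $m+2$, are
$$\lambda e.\{{\uparrow}|e|\} \qquad\mbox{and}\qquad
\lambda e.\{\lambda b_m.\{\cdots\{\lambda b_j.\,
h({\downarrow}e,b_m,\ldots,b_j)\}\cdots\}\}.$$
If $A$ lies in $\cU$, we apply the first to a constant family with index set
$A$, and find that ${\uparrow}A$ lies in $\cU$. So ${\uparrow}Q$ lies in
$\cU$ when $Q$ does. Now apply the second to ${\uparrow}Q$, take the member
of the result, apply it to $b_m$, and continue down to $b_j$. This produces a
code for $h(Q,b_m,\ldots,b_j)$. $\qed$

\section{Axioms of IKPM and the Main Theorem}

The theory $\IKPM$ has intuitionistic logic with equality. Its language has
$\in$ and a unary predicate $\Ad$. By a {\em bounded} formula we mean a
$\Delta_0$-formula in which $\Ad$ does not occur. The axioms are:
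\begin{itemize}
\item[(K1)] Extensionality, Pairing, Union and Infinity. The last says that
there is a set whose elements are exactly $\emptyset$ and the successors of
its elements.
\item[(K2)] Separation for bounded formulas.
\item[(K3)] Collection for bounded formulas.
\item[(K4)] Set Induction for all formulas.
\item[(K5)] If $\Ad(a)$, then $a$ is transitive and (K1) -- (K3) hold in $a$.
\item[(M)] For bounded $\delta$, possibly with parameters,
$$\forall x\,\exists y\,\delta \;\to\;
\exists a\,[\Ad(a)\land z\in a\land(\forall x\in a)(\exists y\in a)\,\delta].$$
\end{itemize}
All of these are theorems of the classical theory $\KPM$ (Rathjen 1991).

For a primitive recursive ordering $\prec$, let $\TI(\prec)$ express
transfinite induction along $\prec$ for a variable $X$. In set theory $X$ is
a subset of $\omega$, and in type theory $X:N\to\Set$. The {\em
proof-theoretic ordinal} $|T|$ of a theory is the supremum of the order types
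of the primitive recursive well-orderings for which $T$ proves $\TI(\prec)$.

Let $\ML^n_+$ be $\ML^n$ strengthened as follows: the elimination rules of
the basic set formers may have arbitrary types as motives, types may be
defined by cases on $N_2$, and identity is extensional. The {\em external
Mahlo rules} provide, for each $f:O_1$, a universe closed under $f$. They are
derivable in $\ML^2$, by taking $P_1=\{f\}$.

\begin{thm} \label{ds}
{\em (Dybjer and Setzer 2003.)} Martin-L{\"o}f type theory with W-types,
elimination into all types and the external Mahlo rules has proof-theoretic
ordinal at least $|\KPM|$. In particular $|\KPM|\le|\ML^2_+|$.
\end{thm}

\begin{thm} \label{lower}
If $\IKPM$ proves $\TI(\prec)$, then so does $\ML^n$ for some $n$.
\end{thm}
\prf This is given in Sections 4 -- 6. $\qed$

\begin{thm} \label{upper}
If $\ML^n_+$ proves $\TI(\prec)$, then so does $\IKPM$.
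\end{thm}
\prf This is given in Section 7. $\qed$

\begin{thm} \label{main}
$\;\sup_n|\ML^n|=\sup_n|\ML^n_+|=|\IKPM|=|\KPM|$.
\end{thm}
\prf The three preceding theorems and the obvious inclusions give
$$|\KPM|\le|\ML^2_+|\le|\IKPM|\le\sup_n|\ML^n|\le\sup_n|\ML^n_+|
\le|\IKPM|\le|\KPM|. \;\qed$$

\section{Admissible Sets from Universes}

Until the end of Section 6 we argue in $\ML^{<\omega}$. Orders and formulas
are external, so each particular argument takes place in some $\ML^n$. We fix
a derivation in $\IKPM$, and a universe $\cU$ whose parameters will be chosen
later by Lemma \ref{closure}.

Let $V=(W a:U_0)T_0(a)$, with the extensional equality $\doteq$ and the
membership $\in$ of Aczel (1978). By Aczel's theorem $V$ is a model of
constructive Zermelo--Fraenkel set theory, and thus of (K1) -- (K4). The
immediate subtrees of $x$ are written $x_i$. Define $x\le y$, by recursion on
$y$, to mean that $x\doteq y$ or $x\le y_i$ for some $i$. This says that $x$
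is in the transitive closure of $\{y\}$. It is a preorder which respects
$\doteq$.

We call $J:V$ {\em admissible,} and write $\Ad(J)$, if it has the following
properties. It is transitive. It satisfies (K1) and the finitely many
instances of (K2) that occur in the fixed derivation, either outright or
within (K5). Finally it is {\em regular:} if $a\in J$, and $r:V$ is a
relation with $(\forall x\in a)(\exists y\in J)\,\langle x,y\rangle\in r$,
then $J$ can be replaced in this formula by some $b\in J$.

Regularity extends to every proposition $\psi(x,y)$ that respects $\doteq$.
That is, for $a\in J$,
\begin{equation} \label{reg}
(\forall x\in a)(\exists y\in J)\,\psi \;\Longrightarrow\;
(\exists b\in J)(\forall x\in a)(\exists y\in b)\,\psi.
\end{equation}
Indeed, choose a witness $y^i$ for each $a_i$ and let $r$ be the set of the
pairs $\langle a_i,y^i\rangle$. In particular (K3) holds in $J$. Note also
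that an admissible set is downward closed and directed with respect to $\le$.

\begin{defin} {\em
A family $Q:F_0$ {\em covers} $x:V$ if there are $i:|Q|$ and $h:Q_i\to V$
such that the elements of $x$ are, up to $\doteq$, exactly the values of $h$.
It {\em supports} $x$ if it covers every $y\le x$.}
\end{defin}

These are propositions for every $Q$, whether or not it lies in $\cU$. If
$Q\subseteq Q'$, then $Q'$ supports everything that $Q$ supports.

\begin{lemma} \label{adm}
\begin{itemize}
\item[(a)] Every $x:V$ is supported by a family in $\cU$.
\item[(b)] Let $\cU'$ be a universe such that the family $Q'=\cU'_0$ lies in
$\cU$. Then there is an admissible set $J$ whose elements are exactly the
sets supported by $Q'$. Each element of $J$ is supported by a family in
$\cU'$, and $J$ is supported by the next universe $\cU_0(Q')$.
\end{itemize}
\end{lemma}
\prf (a): Use induction on $x$. By Lemma \ref{basic} (c) there is a family
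that has the index set of $x$ as a member and includes supports for all the
$x_i$.

(b): Let $V'=(W a:U'_0)T'_0(a)$. The sets $U'_0$ and $T'_0(a)$ have codes in
$U_0$, and hence so has $V'$. Replacing the codes in a tree gives a map
$e:V'\to V$ which preserves and reflects equality and membership. Let $J$ be
the set with index set $V'$ and subtrees $e(w)$. It is transitive, and by
Aczel's theorem for $V'$ it satisfies (K1) and (K2). For regularity, let
$a\doteq e(\sup(c,w))$ and choose a witness $e(v(i))$ for each $e(w(i))$.
Then $b=e(\sup(c,v))$ is as required.

The proof of (a), applied to $V'$, shows that each $e(w)$ is supported by a
family in $\cU'$, and therefore by $Q'$. Conversely, suppose that $Q'$
supports $x$, and let $h:T'_0(c)\to V$ enumerate $x$. By $\in$-induction each
$h(i)$ is equal to some $e(w(i))$, and then $x\doteq e(\sup(c,w))$. Finally,
$\cU_0(Q')$ includes $Q'$ and has $V'$ as a member, so it supports $J$.
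$\qed$

\section{Requirements of Finite Order}

By a {\em class} we mean a function from $V$ to the next universe above
$(U_0,T_0)$. That universe contains $V$. So the classes form a set, $\Ad$ is
a class, and classes may be defined by quantification over $V$.

We define sets $M_k$ of {\em requirements of order $k\ge1$,} each with
preorders $\sq_x$ for $x:V$. The set $M_1$ consists of all functions from $V$
to classes, and
$$R\sq_xR' \Longleftrightarrow_{\rm def}
(\forall y\ge x)\;R(y)\subseteq R'(y).$$
The set $M_{k+1}$ consists of the functions $f:M_k\to M_k$ that preserve
every $\sq_x$, and $f\sq_xf'$ means that $f(a)\sq_xf'(a)$ for all $a$. If
$x\le y$, then $a\sq_xb$ implies $a\sq_yb$. We write $a\sq b$ when $a\sq_xb$
holds for all $x$. An admissible set {\em satisfies} $R:M_1$ if it eventually
belongs to $R(y)$:
$$\Sat(J,R)\Longleftrightarrow_{\rm def}
(\exists x\in J)(\forall y\in J)\,[x\le y\Rightarrow J\in R(y)].$$
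Since $J$ is directed, for $x\in J$ we have
\begin{equation} \label{satmon}
\Sat(J,R)\;\&\;R\sq_xR'\;\Longrightarrow\;\Sat(J,R').
\end{equation}

For $a:M_k$ and a list $\vec d=d_{k-1},\ldots,d_1$ with $d_i:M_i$, successive
application gives $a\vec d:M_1$. Meets and diagonal meets are defined by
$$\Bigl(\bigwedge_ia_i\Bigr)\vec d\,(y)=\bigcap_ia_i\vec d\,(y), \qquad
\Bigl(\mathop{\triangle}_xa_x\Bigr)\vec d\,(y)=\bigcap_{x\le y}a_x\vec d\,(y),$$
where $i$ ranges over a set in $\cU$ and $x$ over $V$. More precisely, they
are defined by recursion on $k$ so as to commute with application. At each
order they preserve every $\sq_z$, and this shows that the functions defined
at the next order are requirements. The empty meet is written $\top$. Clearly
$\mathop{\triangle}_xa_x\sq_za_z$.

For $f:M_{k+1}$ and $a:M_k$ define, by recursion on $x:V$,
$$f^x(a)=a\wedge\bigwedge_i\bigl(f^{x_i}(a)\wedge f(f^{x_i}(a))\bigr).$$

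\begin{lemma} \label{iter}
\begin{itemize}
\item[(a)] $f^x(a)\sq a$, and if $x\le y$ then $f^y(a)\sq f^x(a)$.
\item[(b)] If $x\in y$ then $f^y(a)\sq f(f^x(a))$.
\item[(c)] If $f\sq_zg$ and $a\sq_zb$, then $f^x(a)\sq_zg^x(b)$.
\end{itemize}
\end{lemma}
\prf First, $x\doteq y$ implies $f^y(a)\sq f^x(a)$. This is proved by
induction on $x$, using that each $x_i$ is equal to some $y_j$ and that $f$
is monotone. Now (b) follows from the definition, and (a) follows by
induction on $y$. Part (c) is proved by induction on $x$, since
$f(f^{x_i}(a))\sq_zf(g^{x_i}(b))\sq_zg(g^{x_i}(b))$. $\qed$

\medskip
We single out one requirement $D_k:M_k$ of each order $k\ge2$:
\begin{align*}
D_2(R)(y)&=\{I:(\exists J\in I)\,[\Ad(J)\;\&\;y\in J\;\&\;\Sat(J,R)]\},\\
D_{k+2}(f)(a)&=\mathop{\triangle}_xf^x(a)\qquad(f:M_{k+1},\;a:M_k).
\end{align*}
These have the required monotonicity, by (\ref{satmon}) and Lemma \ref{iter}
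(c) respectively. Moreover
\begin{equation} \label{diag}
D_{k+2}(f)(a)\sq_xf^x(a).
\end{equation}

\subsection{Tracking Requirements by Operators}

A requirement need not be satisfied by any set. We shall show that those
built from the $D_k$ are satisfiable, by relating them to universe operators.

\begin{defin} {\em
A family $Q:F_0$ {\em tracks} a class $C$ if $C$ contains every $I:V$ that
has all sets supported by $Q$ as elements. A family $b:F_1$ {\em tracks}
$R:M_1$ if $b\cdot Q$ tracks $R(y)$ whenever $Q$ lies in $\cU$ and supports
$y$. For $k\ge1$, a family $b:F_{k+1}$ {\em tracks} $f:M_{k+1}$ if $b\cdot c$
tracks $f(a)$ whenever $c$ lies in $\cU$ and tracks $a$.}
\end{defin}

The arguments are restricted to $\cU$, so ``$b$ tracks $a$'' is a proposition
and can be proved by induction. Unfolding the definition, $b$ tracks $a:M_k$
if and only if
\begin{equation} \label{unfold}
b\cdot c_{k-1}\cdots c_1\cdot Q \quad\mbox{tracks}\quad a\vec d\,(y)
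\end{equation}
for all $c_i$ in $\cU$ tracking $d_i$ and all $Q$ in $\cU$ supporting $y$.
The next lemma is immediate from this form.

\begin{lemma} \label{trackmon}
If $b$ tracks $a$, $b\subseteq b'$ and $a\sq a'$, then $b'$ tracks $a'$. A
family that tracks every $a_i$ tracks $\bigwedge_ia_i$. $\qed$
\end{lemma}

Here are the operators that correspond to the $D_k$. For $Q:F_0$ and $b:F_1$
let $G(Q,b)=\cU_0(Q,b)$, the family of order $0$ of the universe with
parameters $Q,b$. For $k\ge1$, $p:F_{k+1}$ and $q:F_k$, let $H^k_0(Q,p,q)$
and $H^k(Q,p,q)$ be the families of orders $0$ and $k$ of the universe
\begin{equation} \label{inner}
\cU(Q,\{o_1\},\ldots,\{o_{k-1}\},q,p).
\end{equation}
Define closed operators $E_k:O_k$ by
\begin{align*}
E_2&=\lambda b.\{\lambda Q.\;\cU_0(G(Q,b))\},\\
E_{k+2}&=\lambda p.\{\lambda q.\{\lambda c_{k-1}.\{\cdots\{\lambda Q.\;
H^k(Q,p,q)\cdot c_{k-1}\cdots c_1\cdot Q\}\cdots\}\}\}.
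\end{align*}
None of these terms mentions the fixed universe $\cU$. We call $\cU$ {\em
$m$-adequate} if $E_2,\ldots,E_m$ lie in it, and the families in it are
closed under $G$ and under $H^k_0,H^k$ for $k+2\le m$. After adding dummy
arguments to $G$ and $H^k_0$, Lemma \ref{closure} gives an $m$-adequate
universe with any prescribed $P_0$. In the rest of this section $\cU$ is
$m$-adequate and $m\ge2$.

\begin{prop} \label{jump}
Suppose that $b$ lies in $\cU$ and tracks $R:M_1$. Then every $y:V$ belongs
to an admissible set that satisfies $R$. Moreover $\{E_2\}$ tracks $D_2$.
\end{prop}
\prf Let $Q$ be any family in $\cU$ that supports $y$; there is one by Lemma
\ref{adm} (a). Put $\cU'=\cU(Q,b)$. The family $Q'=\cU'_0=G(Q,b)$ lies in
$\cU$, so Lemma \ref{adm} (b) provides an admissible set $J$. As
$Q\subseteq Q'$, we have $y\in J$.

Let $x\in J$, and take a family $c$ in $\cU'$ that supports $x$. By Lemma
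\ref{basic} (b), $c$ also lies in $\cU$. Hence $b\cdot c$ tracks $R(x)$. But
$b\cdot c$ lies in $\cU'$, so $b\cdot c\subseteq Q'$, and all sets supported
by $b\cdot c$ are elements of $J$. Thus $J\in R(x)$. This proves $\Sat(J,R)$.

Finally $J$ is supported by $\cU_0(Q')\subseteq\{E_2\}\cdot b\cdot Q$. Any
set that has $J$ as an element belongs to $D_2(R)(y)$, so
$\{E_2\}\cdot b\cdot Q$ tracks this class. $\qed$

\begin{prop} \label{trackD}
If $k\ge1$ and $k+2\le m$, then $\{E_{k+2}\}$ tracks $D_{k+2}$.
\end{prop}
\prf Let $p,q,Q$ lie in $\cU$, where $p$ tracks $f:M_{k+1}$ and $q$ tracks
$a:M_k$. Let $\cU'$ be the universe (\ref{inner}). Both $\cU'_0$ and $\cU'_k$
lie in $\cU$. By Lemma \ref{basic} (b), every family of order $k$ in $\cU'$
therefore lies in $\cU$ as well.

We prove by induction on $x:V$ that, if $Q$ supports $x$, then some family in
$\cU'$ tracks $f^x(a)$. Let $h:Q_l\to V$ enumerate $x$. For $j:Q_l$ choose
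$i(j)$ with $h(j)\doteq x_{i(j)}$. The induction hypothesis gives a family
$c^j$ in $\cU'$ that tracks $a^j=f^{x_{i(j)}}(a)$. Since $c^j$ lies in $\cU$,
the family $p\cdot c^j$ tracks $f(a^j)$. Now $p$, $q$ and $Q_l$ lie in
$\cU'$. By Lemma \ref{basic} some family $c$ in $\cU'$ includes $q$, all
$c^j$ and all $p\cdot c^j$. It tracks
$$a\wedge\bigwedge_j\bigl(a^j\wedge f(a^j)\bigr).$$
Each $x_i$ is equal to some $x_{i(j)}$, so by Lemma \ref{iter} (a) this
requirement is $\sq f^x(a)$. Hence $c$ tracks $f^x(a)$, and the induction is
complete.

Suppose now that $Q$ supports $y$, and that $c_i$ lies in $\cU$ and tracks
$d_i$ for $1\le i<k$. For every $x\le y$ the family $\cU'_k=H^k(Q,p,q)$
tracks $f^x(a)$, by the above and Lemma \ref{trackmon}. Consequently
$$H^k(Q,p,q)\cdot c_{k-1}\cdots c_1\cdot Q \quad\mbox{tracks}\quad
\bigcap_{x\le y}f^x(a)\vec d\,(y)=D_{k+2}(f)(a)\vec d\,(y).$$
The family on the left is included in
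$\{E_{k+2}\}\cdot p\cdot q\cdot c_{k-1}\cdots c_1\cdot Q$, which verifies
(\ref{unfold}). $\qed$

\begin{cor} \label{satisf}
Let $R:M_1$ be built from $\top:M_1$ and $D_2,\ldots,D_m$ by application.
Then every set belongs to an admissible set that satisfies $R$.
\end{cor}
\prf Every family of order one tracks $\top$, and $\{E_k\}$ lies in $\cU$ and
tracks $D_k$. By Lemma \ref{basic} (a), the requirements tracked by families
in $\cU$ are closed under application. Now use Proposition \ref{jump}. $\qed$

\section{A Forcing Interpretation of IKPM}

Fix a number $\nu$, which will bound all orders used in forcing. Given an
admissible set $I$ and functions $g_k:V\to M_k$ for $1\le k\le\nu$, write
$s=(I,g_1,\ldots,g_\nu)$. For $a:M_k$ put
$$s\models a\Longleftrightarrow_{\rm def}(\exists x\in I)\;g_k(x)\sq_xa.$$

\begin{defin} {\em
The tuple $s$ is a {\em stage} with {\em domain} $I_s=I$ if
\begin{itemize}
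\item[(S1)] $g_k(y)\sq g_k(x)$ whenever $x\le y$,
\item[(S2)] $\Sat(I,g_1(x))$ for all $x\in I$,
\item[(S3)] $s\models g_{k+1}(x)(g_k(x))$ for all $x\in I$ and $1\le k<\nu$.
\end{itemize}}
\end{defin}

The stages form a set. By (S1), a witness $x$ for $s\models a$ can be
replaced by any larger element of $I$. Since $I$ is directed, finitely many
witnesses can always be taken to be the same.

\begin{lemma} \label{stage}
Let $s$ be a stage.
\begin{itemize}
\item[(a)] If $s\models a$, $a\sq_xb$ and $x\in I_s$, then $s\models b$.
\item[(b)] If $s\models f$ and $s\models a$, then $s\models f(a)$.
\item[(c)] If $s\models R$, where $R:M_1$, then $\Sat(I_s,R)$.
\end{itemize}
\end{lemma}
\prf For (a) take a witness above $x$. For (b) take a common witness $x$.
Then $g_{k+1}(x)(g_k(x))\sq_xg_{k+1}(x)(a)\sq_xf(a)$, and (S3) and (a) apply.
Part (c) follows from (S2) and (\ref{satmon}). $\qed$

\subsection{A Sequence of Topologies}

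A {\em condition of level} $m\le\nu$ is a tuple $p=(p_0,\ldots,p_m)$ with
$p_0:V$ and $p_k:M_k$ for $k\ge1$. We write $s\models p$ if $p_0\in I_s$ and
$s\models p_k$ for $1\le k\le m$. For a predicate $A$ on stages let
$$s\in\Int_mA\Longleftrightarrow_{\rm def}
(\exists p\mbox{ of level }m)\,[s\models p\;\&\;
\forall t\,(t\models p\Rightarrow t\in A)].$$
Thus $\Int_mA\subseteq A$. We say that $A$ is {\em $m$-open} if the converse
inclusion holds. Evidently $\Int_mA$ and $\{t:t\models p\}$ are $m$-open, and
so are unions of $m$-open predicates.

Each stage $s$ satisfies the conditions
$$s[x]_m=(x,g_1(x),\ldots,g_m(x))\qquad(x\in I_s),$$
and they form a directed base of its neighbourhoods. Indeed, if $x\le y$,
then $t\models s[y]_m$ implies $t\models s[x]_m$. If $s\models p$, and
$x\ge p_0$ is a common witness, then $t\models s[x]_m$ implies $t\models p$
by Lemma \ref{stage} (a). Hence
\begin{equation} \label{base}
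s\in\Int_mA\Longleftrightarrow
(\exists x\in I_s)\,\forall t\,(t\models s[x]_m\Rightarrow t\in A).
\end{equation}
It follows that finite intersections of $m$-open predicates are $m$-open, and
that $\Int_mA\subseteq\Int_{m'}A$ for $m\le m'$. We shall use the $m$-open
predicates
$$K_m=\{s: s\models D_k\mbox{ for }2\le k\le m\}.$$

The key fact is that the upper part of a condition can be compressed into a
single requirement. For $p$ of level $m\ge1$ define
\begin{equation} \label{compress}
q_m=p_m, \qquad q_k=D_{k+2}(q_{k+1})(p_k)\quad(1\le k<m),
\end{equation}
and for $0\le j<m$ let $p^{(j)}=(p_0,\ldots,p_j,q_{j+1})$. Two stages {\em
agree up to $j$} if they have the same components $I,g_1,\ldots,g_j$. They
then satisfy the same conditions of level $j$, and so belong to the same
$j$-open predicates.

\begin{lemma} \label{extend}
Let $p$ be a condition of level $m$, and let $j<m$.
\begin{itemize}
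\item[(a)] If $m<\nu$, $s\in K_{m+1}$ and $s\models p$, then
$s\models p^{(j)}$.
\item[(b)] If $t\models p^{(j)}$, then there is a stage $t'\models p$ which
agrees with $t$ up to $j$.
\item[(c)] If $J$ is admissible, $p_0\in J$ and $\Sat(J,q_1)$, then some
stage with domain $J$ satisfies $p$.
\end{itemize}
\end{lemma}
\prf (a): By Lemma \ref{stage} (b), $s$ satisfies $q_m,q_{m-1},\ldots,q_1$ in
turn.

(b): Let $t=(I,g_1,\ldots,g_\nu)$. Define $t'=(I,g'_1,\ldots,g'_\nu)$ by
$$g'_k(x)=\begin{cases}
g_k(x)&\mbox{if }k\le j,\\
q_{k+1}^x(p_k)&\mbox{if }j<k<m,\\
p_m&\mbox{if }k=m,\\
\top&\mbox{if }k>m.
\end{cases}$$
Lemma \ref{iter} (a) gives (S1), and also $t'\models p$. By (\ref{diag}),
\begin{equation} \label{qg}
q_k\sq_xg'_k(x)\qquad(j<k\le m).
\end{equation}
Let $x\in I$. Since $t\models q_{j+1}$, it follows that
\begin{equation} \label{tg}
t\models g'_{j+1}(x).
\end{equation}
If $j\ge1$, then (S2) is inherited from $t$. If $j=0$, it follows from
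(\ref{tg}) and Lemma \ref{stage} (c).

It remains to check (S3). For $k<j$ it is inherited from $t$, and for
$k\ge m$ it is trivial. For $k=j\ge1$ we have
$t\models g'_{j+1}(x)(g_j(x))$, by (\ref{tg}) and Lemma \ref{stage} (b). The
tuples $t$ and $t'$ satisfy the same requirements of order $j$, so this is
what is needed. For $j<k<m$ put $y=\{x\}\in I$. By Lemma \ref{iter} (b) and
(\ref{qg}),
$$g'_k(y)\;\sq\;q_{k+1}(g'_k(x))\;\sq_y\;g'_{k+1}(x)(g'_k(x)).$$

(c): Let $g_1$ be constantly $q_1$, and let the other $g_k$ be constantly
$\top$. This defines a stage with domain $J$ which satisfies $p^{(0)}$. Apply
(b). $\qed$

\begin{prop} \label{lowering}
Let $j,m<\nu$, and suppose that $A$ does not distinguish stages which agree
up to $j$. Then
$$K_{m+1}\cap\Int_mA\;\subseteq\;\Int_{j+1}A.$$
\end{prop}
\prf We may assume $j<m$. Let $s\in K_{m+1}$, and let $p$ witness
$s\in\Int_mA$. By Lemma \ref{extend} (a), $s\models p^{(j)}$. If
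$t\models p^{(j)}$, then the stage $t'$ of Lemma \ref{extend} (b) is in $A$,
and hence so is $t$. Thus $p^{(j)}$ witnesses $s\in\Int_{j+1}A$. $\qed$

\begin{prop} \label{inhabited}
Let $2\le m\le\nu$, and let $\cU$ be $(m+1)$-adequate. Then every $x:V$
belongs to the domain of a stage in $K_m$.
\end{prop}
\prf Let $p=(x,\top,D_2,\ldots,D_m)$. The requirement $q_1$ of
(\ref{compress}) is built by application from $\top$ and
$D_2,\ldots,D_{m+1}$. Apply Corollary \ref{satisf} and Lemma \ref{extend}
(c). $\qed$

\subsection{Forcing and Soundness}

The {\em depth} of an atomic formula, and of $\bot$, is $0$. For $\land$,
$\lor$ and $\exists$ the depth is the maximum of the depths of the immediate
subformulas. For $\to$ and $\forall$ it is that maximum plus one. We define
$s\Vdash\vf$ for formulas of depth $d\le\nu$ with parameters in $V$. An
atomic formula is forced if it is true in $V$, with $\Ad$ as in Section 4.
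The connectives $\bot$, $\land$ and $\lor$ are read pointwise, and
\begin{align*}
s\Vdash\exists x\,\vf(x)&\Longleftrightarrow
(\exists x\in I_s)\;s\Vdash\vf(x),\\
s\Vdash\vf\to\psi&\Longleftrightarrow
s\in\Int_d\{t:t\Vdash\vf\Rightarrow t\Vdash\psi\},\\
s\Vdash\forall x\,\vf(x)&\Longleftrightarrow
s\in\Int_d\{t:(\forall x\in I_t)\;t\Vdash\vf(x)\}.
\end{align*}
Here $d$ is the depth of the formula on the left. Since $\{s:x\in I_s\}$ is
$0$-open, induction shows that a formula of depth $d$ defines a $d$-open
predicate. It also shows that forcing respects $\doteq$ in the parameters.

A sequent $\Gamma\vdash\vf$ is {\em valid} if there is a number $m$, at least
the depth of its formulas, for which the following is provable whenever
$\nu\ge m$: if $s\in K_m$, the free variables have values in $I_s$, and $s$
forces $\Gamma$, then $s$ forces $\vf$. The numbers $m$ obtained below do not
depend on $\cU$.

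\begin{lemma} \label{logic}
The rules of intuitionistic natural deduction with equality preserve
validity.
\end{lemma}
\prf The predicates $K_m$ decrease as $m$ increases, so one $m$ serves for
all premises of a rule. Every rule other than the introduction of $\to$ and
$\forall$ can be checked at a single stage, using that
$\Int_dA\subseteq A$ and that domains are inhabited.

Suppose that $\Gamma,\vf\vdash\psi$ is valid with the number $m$, and let
$j+1$ be the depth of $\vf\to\psi$. Fix values $\vec x$ for the free
variables, and put
$$B=\{s\in K_m:\vec x\in I_s\;\&\;s\Vdash\Gamma\}, \qquad
A=\{t:t\Vdash\vf\Rightarrow t\Vdash\psi\}.$$
Then $B$ is $m$-open and $B\subseteq A$, so $B\subseteq\Int_mA$. Both $\vf$
and $\psi$ define $j$-open predicates, so $A$ does not distinguish stages
that agree up to $j$. By Proposition \ref{lowering}, every stage in
$B\cap K_{m+1}$ forces $\vf\to\psi$. Thus $\Gamma\vdash\vf\to\psi$ is valid
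with the number $m+1$. For the introduction of $\forall$ the argument is the
same, with $A=\{t:(\forall x\in I_t)\;t\Vdash\vf(x)\}$. $\qed$

\begin{lemma} \label{bounded}
\begin{itemize}
\item[(a)] Let $a\in I_s$. Then $s\Vdash(\forall x\in a)\vf(x)$ if and only
if $s\Vdash\vf(x)$ for all $x\in a$.
\item[(b)] A bounded formula with parameters in $I_s$ is forced by $s$ if and
only if it is true in $V$.
\end{itemize}
\end{lemma}
\prf (a, $\Rightarrow$): This holds because $I_s$ is transitive.

(a, $\Leftarrow$): Let $d$ be the depth of $\vf$. By (\ref{base}), for each
$x\in a$ there is $y\in I_s$ such that all $t\models s[y]_d$ force $\vf(x)$.
This relation between $x$ and $y$ respects $\doteq$, so by (\ref{reg}) we can
find the $y$ in a single $b\in I_s$. The predicate $B=\{t:t\models s[b]_d\}$
is $d$-open and contains $s$, and all its stages force $\vf(x)$ for all
$x\in a$. Since $B$ is open, they force $x\in a\to\vf(x)$ for every $x:V$,
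and for the same reason they force $\forall x(x\in a\to\vf(x))$.

(b): Use induction on the formula. Bounded quantifiers are handled by (a) and
transitivity. For implication, note that the stages whose domains contain the
parameters form a $0$-open predicate, on which the induction hypothesis
applies. $\qed$

\begin{prop} \label{axioms}
Every axiom of $\IKPM$ used in the fixed derivation is valid.
\end{prop}
\prf By Lemma \ref{logic} we may drop the outer universal quantifiers and
treat the antecedent of an axiom as an assumption. Let the parameters belong
to $I_s$.

Extensionality is a true bounded formula. The other axioms in (K1) and (K2)
assert the existence of a set with a bounded property, and there is such a
set in $I_s$. The consequents of (K5) are bounded, and true of admissible
sets. So these cases follow from Lemma \ref{bounded} (b).

As for (K3): if $s$ forces $(\forall x\in a)\exists y\,\delta$, then
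$(\forall x\in a)(\exists y\in I_s)\,\delta$ is true. Apply (\ref{reg}).

As for (K4): suppose that $s$ forces
$\forall x\,[(\forall y\in x)\vf(y)\to\vf(x)]$. By Lemma \ref{bounded} (a),
the proposition $x\in I_s\Rightarrow s\Vdash\vf(x)$ holds of $x$ if it holds
of all elements of $x$. By induction on $V$ it holds of all $x$.

As for (M): let $m$ be the depth of $\forall x\,\exists y\,\delta$, and
suppose that $s\in K_{m+1}$ forces this formula. By (\ref{base}) there is a
witnessing condition $p$ of level $m$ in which $p_0$ is above $z$ and the
parameters of $\delta$. Then, by Lemma \ref{bounded} (b),
\begin{equation} \label{closed}
t\models p\;\Longrightarrow\;
z\in I_t\;\&\;(\forall x\in I_t)(\exists y\in I_t)\,\delta.
\end{equation}
Lemma \ref{extend} (a) gives $s\models q_1$. Since $s\models D_2$, Lemma
\ref{stage} gives $\Sat(I_s,D_2(q_1))$. Thus $I_s\in D_2(q_1)(w)$ for some
$w\ge p_0$. This means that there is an admissible $J\in I_s$ with $w\in J$
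and $\Sat(J,q_1)$. By Lemma \ref{extend} (c), $J$ is the domain of a stage
that satisfies $p$. By (\ref{closed}), $s$ forces the consequent of (M) with
the witness $J$. $\qed$

\begin{thm} \label{interp}
Suppose that $\IKPM$ proves a sentence $\forall x\,\exists y\,\delta$ with
$\delta$ bounded. Then for some $n$ the following can be carried out in
$\ML^n$: for a variable $X:F_0$, construct a universe with $P_0=X$, and prove
that the sentence holds in the associated model $V$.
\end{thm}
\prf Fix a derivation of $\exists y\,\delta(x,y)$. By Lemma \ref{logic} and
Proposition \ref{axioms} this formula is valid, with some number $m\ge2$. Put
$\nu=m$, and choose an $(m+1)$-adequate universe with $P_0=X$. By Proposition
\ref{inhabited}, each $x:V$ is in the domain of some $s\in K_m$. Then $s$
forces $\exists y\,\delta(x,y)$, and by Lemma \ref{bounded} (b) the formula
is true. The argument uses universes of only finitely many orders. $\qed$

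\begin{cor} {\em (Theorem \ref{lower})}
If $\IKPM$ proves $\TI(\prec)$, then so does $\ML^n$ for some $n$.
\end{cor}
\prf Let $\delta(x,y)$ say that $y$ lists $\omega$ and the graphs of the
functions in the primitive recursive definition of $\prec$, and that
$\omega\subseteq x$ if $x\cap\omega$ is progressive for $\prec$. This is a
bounded formula, and $\IKPM$ proves $\forall x\,\exists y\,\delta$. Given
$X:N\to\Set$, apply Theorem \ref{interp} to the family $(N,X)$. Take for $x$
the set indexed by $(\Sigma i:N)X(i)$ whose elements are the corresponding
numerals. The numeral of $i$ belongs to $x$ exactly when $X(i)$ holds. By
induction on $N$, the graphs listed by $y$ agree with the type-theoretic
functions. So $\delta(x,y)$ yields $\TI(\prec)$ for $X$. $\qed$

\section{A Realizability Model in IKPM}

In this section we argue in $\IKPM$. The {\em $\Sigma$-formulas} are
generated from the bounded ones by $\land$, $\lor$, bounded quantifiers and
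$\exists$. Let $\theta^{(x)}$ result from $\theta$ by restricting the
unbounded quantifiers to $x$. Axioms (K1) -- (K3) yield $\Sigma$-reflection,
$\theta\leftrightarrow\exists x\,\theta^{(x)}$, and strong collection for
$\Sigma$-formulas (Aczel and Rathjen 2010). These principles thus also hold
in each admissible set. The graphs of primitive recursive functions belong to
every admissible set, and we treat them as parameters.

A {\em rule} is a pair $(Y,v)$, consisting of a set of premises and a
conclusion.

\begin{lemma} \label{inductive}
For each $\Sigma$-class $\Phi$ of rules there is a least class $\Phi^\infty$
closed under $\Phi$, and it is a $\Sigma$-class. If $I$ is admissible and
contains the parameters, then the relativization $(\Phi^\infty)^I$ is a set,
and it is the least class closed under $\Phi^I$.
\end{lemma}
\prf Call a set $D$ of pairs {\em good} if for each $(a,v)\in D$ there is a
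rule $(Y,v)$ in $\Phi$ with
$(\forall w\in Y)(\exists b\in a)\,(b,w)\in D$. Let $\Phi^\infty$ consist of
the second components of elements of good sets. By Set Induction on $a$, it
is included in every closed class. Suppose that $(Y,v)$ is a rule with
$Y\subseteq\Phi^\infty$. Use strong collection to collect, for the $w\in Y$,
good sets $D$ and indices $b$ with $(b,w)\in D$. Let $a$ be the set of these
indices. The union of the good sets is good, and it remains so when $(a,v)$
is added. Hence $\Phi^\infty$ is closed. Both arguments relativize to $I$,
and $(\Phi^\infty)^I$ is a set by (K2). $\qed$

\begin{lemma} \label{reflect}
Let $\theta$ and $\eta$ be $\Sigma$-formulas such that
$\theta(u)\to\eta(u)$ for all $u\in\omega$. Then there is an admissible set
$I$, containing the parameters, such that $\theta^I(u)\to\eta^I(u)$ for all
$u\in\omega$.
\end{lemma}
\prf For any $x$, the numbers $u$ with $\theta^{(x)}(u)$ form a set. By
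$\Sigma$-reflection there is $y$ with
$(\forall u\in\omega)(\theta^{(x)}(u)\to\eta^{(y)}(u))$. Apply (M) to this
bounded formula to obtain $I$. If $\theta^I(u)$, then $\theta^{(x)}(u)$ for
some $x\in I$. So $\eta^{(y)}(u)$ for some $y\in I$, and hence $\eta^I(u)$.
$\qed$

\subsection{The Interpretation of Sets}

Terms are interpreted by natural numbers, with Kleene application.
Constructors form tuples with distinct tags, and eliminators are obtained
from the recursion theorem. The constructors of a universe do not record its
parameters. If the number $P$ codes a list of parameters, the equations in
(U1) -- (U3) define partial recursive decoding functions $T^P_k$.

Fix $n$ and a set $X\subseteq\omega$. We generate a $\Sigma$-class $\cS$ of
pairs $(A,R)$, read as ``the code $A$ denotes the partial equivalence
relation $R$ on $\omega$''. The rules for the basic set formers are the usual
ones. For example, suppose that $S$ is a function on the field of $R$ which
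is constant on equivalence classes. From the premises $(A,R)$ and
$(B(a),S(a))$, for $a$ in the field of $R$, we conclude that $\Pi(A,B)$
denotes
$$\{(f,f'):f(a)\;S(a)\;f'(a')\mbox{ whenever }a\,R\,a'\}.$$
From the same premises we conclude that $W(A,B)$ denotes the least relation
$Z$ that relates $\sup(a,f)$ to $\sup(a',f')$ whenever $a\,R\,a'$ and
$f(b)\,Z\,f'(b')$ for all $b\,S(a)\,b'$. This relation is a set, by Lemma
\ref{inductive} applied to an admissible set containing $R$ and $S$, since
all the premise sets belong to that set. The assertion that $Z$ is this
relation is $\Sigma$: it says that $Z$ is closed and is included in the
generated class. We also add codes $\hat X(i)$ that denote
$\{(0,0):i\in X\}$.

Now consider universes. Let $H$ be a class of pairs $(A,R)$. We define rules
$\Psi(P,H)$ for triples $\langle k,c,c'\rangle$, read as $c=c':U_k$. They are
the congruence rules of the constructors in (U1) -- (U3). Where such a rule
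mentions equality in $T_0(a)$, we use a relation $R$ with
$(T^P_0(a),R)\in H$. We then say that the rule {\em consults} $a$, and we
include the corresponding triple $\langle0,a,a'\rangle$ among its premises.
For instance, if $(T^P_0(a),R)\in H$, there is a rule
$$\frac{\langle k+1,f,f'\rangle\qquad\langle0,a,a'\rangle\qquad
\langle k,b(i),b'(i')\rangle\ \mbox{ for all }i\,R\,i'}
{\langle0,u_k(f,a,b),u_k(f',a',b')\rangle},$$
provided that all the applications are defined. The rule for $\ell_k$
consults $*_k$, and the rule for $t_k$ consults both $a$ and $u_k(f,a,b)$.

A pair of sets $(H,Z)$ is {\em complete for $P$} if
\begin{itemize}
\item[(C1)] $Z=\Psi(P,H)^\infty$,
\item[(C2)] for each $\langle0,c,c'\rangle\in Z$ there is $R$ such that
$(T^P_0(c),R)$ and $(T^P_0(c'),R)$ are in $H$,
\item[(C3)] each $Z_k=\{(c,c'):\langle k,c,c'\rangle\in Z\}$ is symmetric and
transitive.
\end{itemize}
This is again a $\Sigma$-condition, because closure of $Z$ under $\Psi(P,H)$
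is a bounded formula. The last rule for $\cS$ is the following: if $(H,Z)$ is
complete for $P$, then from the premises $H$ we conclude that $U_k(P)$
denotes $Z_k$.

\begin{lemma} \label{functional}
A code denotes at most one relation.
\end{lemma}
\prf We show by induction on $(A,R)\in\cS$ that $(A,R')\in\cS$ implies
$R=R'$. The tag of $A$ determines which kind of rule was used. For the basic
set formers the claim then follows at once from the induction hypothesis.

For a universe, let $(H,Z)$ and $(H',Z')$ be complete for $P$, where
$H,H'\subseteq\cS$ and the induction hypothesis holds for the members of $H$.
Consider a rule of $\Psi(P,H)$ or $\Psi(P,H')$ with premises in $Z\cap Z'$.
If it consults $a$, then by (C2) the code $T^P_0(a)$ has an entry in both $H$
and $H'$, and by the induction hypothesis all its entries agree. So the rule
belongs to both systems. Thus $Z\cap Z'$ is closed under both, and (C1) gives
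$Z=Z'$. $\qed$

\medskip
Each type is now interpreted by a formula that defines a partial equivalence
relation $\sim$ on $\omega$. For $\Set$, $A\sim A'$ means that $A$ and $A'$
denote a common relation. That relation interprets the type of elements of
$A$. Function types, pair types and types defined by cases are interpreted in
the evident way.

\begin{prop} \label{univmodel}
Let $P\sim P'$ be lists of parameters, and put $Z(P)=\Psi(P,\cS)^\infty$.
\begin{itemize}
\item[(a)] If $\langle k,c,c'\rangle\in Z(P)$, then
$T^P_k(c)\sim T^{P'}_k(c')$ in $O_k$.
\item[(b)] Each $Z(P)_k$ is symmetric and transitive, and $Z(P)=Z(P')$.
\item[(c)] $Z(P)$ is a set, and $U_k(P)$ denotes $Z(P)_k$.
\end{itemize}
\end{prop}
\prf (a): Use induction on $Z(P)$, simultaneously for the finitely many $k$.
The cases in (U1) follow from the rules of $\cS$, where the function $S$ is
obtained by $\Sigma$-collection and Lemma \ref{functional}. The cases in (U2)
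follow from $P\sim P'$. In the cases in (U3) the induction hypothesis says
that the two operators are related in $O_{k+1}$ and that their arguments are
related in $F_k$. Hence the values are related in $F_k$, which gives the
claim for both $u_k$ and $t_k$.

(b): By (a) with $P'=P$, related codes of order $0$ have decodings that
denote the same relation. So a rule may consult $a'$ in place of $a$.
Symmetry now follows by induction. Transitivity follows by induction on the
first of the two triples, using that the second is the conclusion of a rule
for the same constructor. If a rule with premises in $Z(P)$ consults $a$,
then $\langle0,a,a\rangle\in Z(P)$, and so $T^P_0(a)\sim T^{P'}_0(a)$. The
rule therefore belongs to $\Psi(P',\cS)$ as well. By induction
$Z(P)\subseteq Z(P')$, and the converse is symmetric.

(c): By (a), for all $c,c'\in\omega$,
$$\langle0,c,c'\rangle\in Z(P)\;\to\;
\exists R\,[(T^P_0(c),R)\in\cS\land(T^P_0(c'),R)\in\cS].$$
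Both sides are $\Sigma$-formulas. Take $I$ as in Lemma \ref{reflect}, and put
$H=\cS^I$ and $Z=Z(P)^I$. These are sets, with $H\subseteq\cS$ and
$Z\subseteq Z(P)$, and (C2) holds by the choice of $I$. The premise set of
any rule of $\Psi(P,H)$ belongs to $I$, by separation in $I$. So Lemma
\ref{inductive} gives (C1). By (C2) and Lemma \ref{functional}, each rule of
$\Psi(P,\cS)$ with premises in $Z$ is a rule of $\Psi(P,H)$. Hence $Z=Z(P)$,
and (C3) follows from (b). The last rule for $\cS$ now applies. $\qed$

\begin{cor} {\em (Theorem \ref{upper})}
If $\ML^n_+$ proves $\TI(\prec)$, then so does $\IKPM$.
\end{cor}
\prf By external induction on derivations, $\IKPM$ proves the interpretation
of every derivable judgement. The framework rules and the rules for the basic
set formers, including extensional identity, are checked as in the usual
model of partial equivalence relations (Beeson 1985, Griffor and Rathjen
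1994). Set-theoretic principles enter at two places. The formation rules for
$\Pi$, $\Sigma$ and $W$ need the function $S$, which exists by
$\Sigma$-collection and Lemma \ref{functional}. Elimination from $N$ or from
a W-set into a type needs induction for the formula interpreting that type,
which is provided by (K4) and Lemma \ref{inductive}. For a universe, the
formation rules and their congruence rules hold by Proposition
\ref{univmodel}. The introduction rules hold because $Z(P)$ is closed, and
the decoding equations hold by definition.

Now interpret the predicate variable in $\TI(\prec)$ by $\hat X$, and suppose
that $X$ is progressive. A true instance of $j\prec i$ has a realizer. So if
$(\forall j\prec i)\hat X(j)$ has a realizer, then all $j\prec i$ are in $X$,
and $0$ realizes $\hat X(i)$. The progressiveness of $\hat X$ is therefore
realized by a constant function. It follows that every $\hat X(i)$ has a
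realizer, that is, $X=\omega$. $\qed$

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Aczel, P. (1972). Describing ordinals using functionals of transfinite
type. {\em J. Symbolic Logic} 37, 35--47.
\item Aczel, P. (1978). The type theoretic interpretation of constructive set
theory. In {\em Logic Colloquium '77,} North-Holland, 55--66.
\item Aczel, P. and Rathjen, M. (2010). {\em Constructive Set Theory.} Book
draft.
\item Arai, T. (2014). Conservations of first-order reflections. {\em J.
Symbolic Logic} 79. arXiv:1204.0205.
\item Beeson, M. (1985). {\em Foundations of Constructive Mathematics.}
Springer.
\item Beklemishev, L. and Gabelaia, D. (2013). Topological completeness of
the provability logic GLP. {\em Ann. Pure Appl. Logic} 164, 1201--1223.
\item Dybjer, P. and Setzer, A. (2003). Induction-recursion and initial
algebras. {\em Ann. Pure Appl. Logic} 124, 1--47.
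\item Dybjer, P. and Setzer, A. (2006). Indexed induction-recursion. {\em J.
Logic Algebraic Programming} 66, 1--49.
\item Griffor, E. and Rathjen, M. (1994). The strength of some
Martin-L{\"o}f type theories. {\em Arch. Math. Logic} 33, 347--385.
\item Hancock, P. (2000). {\em Ordinals and Interactive Programs.} PhD
thesis, University of Edinburgh.
\item Howard, W.A. (1972). A system of abstract constructive ordinals. {\em
J. Symbolic Logic} 37, 355--374.
\item Martin-L{\"o}f, P. (1984). {\em Intuitionistic Type Theory.}
Bibliopolis.
\item Palmgren, E. (1998). On universes in type theory. In G. Sambin and J.
Smith (eds.), {\em Twenty-Five Years of Constructive Type Theory,} Oxford
University Press, 191--204.
\item Rathjen, M. (1991). Proof-theoretic analysis of KPM. {\em Arch. Math.
Logic} 30, 377--403.
\item Rathjen, M. (2003). Realizing Mahlo set theory in type theory. {\em
Arch. Math. Logic} 42, 89--101.
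\item Rathjen, M., Griffor, E. and Palmgren, E. (1998). Inaccessibility in
constructive set theory and type theory. {\em Ann. Pure Appl. Logic} 94,
181--200.
\item Setzer, A. (2000). Extending Martin-L{\"o}f type theory by one
Mahlo-universe. {\em Arch. Math. Logic} 39, 155--181.
\item Setzer, A. (2008). Universes in type theory I: inaccessibles and Mahlo.
In {\em Logic Colloquium 2004,} Cambridge University Press, 123--156.
\item Simmons, H. (2004). A comparison of two systems of ordinal notations.
{\em Arch. Math. Logic} 43, 65--83.
\item Takahashi, Y. (2025). Interpretation of inaccessible sets in
Martin-L{\"o}f type theory with one Mahlo universe. {\em Logical Methods in
Computer Science} 21(4), 16:1--16:34.
\end{list}

\end{document}
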